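\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\K{\mathbb{K}}
\newcommand\Names{\mathbf{N}}
\newcommand\place{{\bullet}}
\newcommand\new[1]{(\nu #1)}
\newcommand\trans[1]{\xrightarrow{#1}}
\newcommand\outcome[1]{\langle #1\rangle}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\implem[1]{\{#1\}}
\DeclareMathOperator\Stab{Stab}
\DeclareMathOperator\Sync{Sync}
\DeclareMathOperator\pol{pol}
\DeclareMathOperator\sub{sub}
\DeclareMathOperator\act{act}

\title{Stable pre-traces for quantitative testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  This paper gives a short proof of Beffara's trace decomposition theorem:
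  under testing with outcomes in a commutative semiring, each finite process
  of the $\pi$I-calculus is equivalent to a linear combination of partially
  ordered traces.
  The idea is to sum over the executions after which the process has no
  internal transition, each weighted by the state it reaches.
  One bijection shows that this sum determines the outcome of every test.
  The decomposition follows with explicit coefficients, without the
  congruence theorem, the equational laws or the reduction to simple terms on
  which the original proof rests.
\end{abstract}

\tableofcontents

\section{Introduction}

Testing semantics compares processes by running them against common
environments.
In the quantitative variant introduced by Beffara~\cite{bef09}, executions
that differ only in the order of independent steps count as one run, each run
yields a scalar, and the result of a test is the sum of these scalars.
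Independence thereby becomes observable.
The main theorem of that work \cite[section~5.1]{bef09} says what the
observations are made of: over any commutative semiring, each finite term is
equivalent to a linear combination of \emph{traces}, which are partial orders
of visible actions together with a set of actions left pending.

The original proof proceeds by rewriting.
Each prefix is split into the sum of an action that must occur and an action
that must not, the sums are moved to the top of the term, and the resulting
``simple'' terms are decomposed into traces by an analysis of their runs.
Rewriting under contexts requires equivalence to be a congruence, and moving
sums requires the constructs to be linear.
These prerequisites occupy section~3 of~\cite{bef09}: a congruence theorem and
three tables of laws, established by many separate arguments about runs.

Our observation is that the analysis of runs can be carried out on arbitrary
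terms, so that the whole rewriting phase can be dropped.
Call an execution of $P$ \emph{stable} if no internal transition is possible
after it.
A run of $P\mid R$ consists of a stable execution of $P$, a stable execution
of $R$, and a matching of their visible actions.
The admissible matchings depend only on the two induced traces, and the scalar
of the run is the product of the two states reached.
Hence $P$ behaves like the sum of the traces of its stable executions,
weighted by their states.
We keep the calculus, the equivalence and the implementation of traces
of~\cite{bef09}, and we use none of its results.

\paragraph{Outline.}

Section~\ref{sec-operational} recalls the calculus and describes executions by
their sets of labels.
Section~\ref{sec-testing} expresses the outcome of a test in terms of stable
executions.
Section~\ref{sec-traces} evaluates this expression on sums and on
implementations of traces, which yields the decomposition
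(theorem~\ref{thm-main}).

\paragraph{Related works.}

The closest work is \cite{bef09} itself.
Besides the definitions, we take from it the projection of a run on two
components and the notion of synchronization, used there for simple terms and
for pairs of traces respectively, as well as the schedule in
proposition~\ref{prop-implem}.
Proposition~\ref{prop-homotopy} is also in~\cite{bef09}, where it rests on a
case analysis of pairs of derivations.
What we add is the weighted sum over stable executions, and
proposition~\ref{prop-cut} for arbitrary terms.
Beffara's later order algebras~\cite{bef17} give a fully abstract model of
quantitative testing, through a general theory of combinations of orders under
group actions; that theory is not needed here.

The other ingredients have known ancestors.
Labels with positions come from Boudol and Castellani~\cite{bc88}, and the
view of commutation classes as partial orders from Mazurkiewicz~\cite{maz87}.
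Beffara and Mogbil~\cite{bm12} describe executions of CCS terms by pairings of
action occurrences.
Recording what a stable state offers is the principle of readiness
semantics~\cite{oh86}.
Describing a joint execution as a causally compatible pair is standard in
concurrent games~\cite{ccrw17}, including their quantitative
versions~\cite{cp21}.

\section{Operational semantics}
\label{sec-operational}

\subsection{Terms and transitions}

The language is a finite $\pi$I-calculus~\cite{san96} with constants in a
commutative semiring $\K$.
The definitions in this subsection are those of~\cite{bef09}.

\begin{definition}
  Let $\Names$ be a countably infinite set of names.
  Terms are given by
  \[
    P,Q ::= k \quad\big|\quad \alpha.P \quad\big|\quad \place P
    \quad\big|\quad (P\mid Q) \quad\big|\quad (P\parallel Q)
    \quad\big|\quad \new{x}P
  \]
  where $k\in\K$.
  An action $\alpha=u^\varepsilon(x)$ has a subject $u\in\Names$ and one of
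  two polarities $\varepsilon$, and it binds $x$ in its continuation.
  Terms are taken modulo renaming of bound names and exchange of adjacent
  hidings.
  The \emph{state} of a term is defined by
  \begin{gather*}
    s(k)=k, \qquad s(\alpha.P)=1, \qquad s(\place P)=s(\new{x}P)=s(P), \\
    s(P\mid Q)=s(P\parallel Q)=s(P)\,s(Q).
  \end{gather*}
\end{definition}

The mark $\place$ stands for a consumed action.
The operands of $\mid$ may communicate, while those of $\parallel$ may not.
We write $u$ and $\bar u$ for actions of opposite polarities whose bound names
are unused.

\begin{table}[ht]
  \begin{gather*}
    \frac{}{\alpha.P\trans{\alpha:()}\place P}
    \qquad
    \frac{P\trans{a}P'}{\place P\trans{1.a}\place P'}
    \qquad
    \frac{P\trans{a}P'\quad x\notin a}{\new{x}P\trans{a}\new{x}P'}
    \\[1ex]
    \frac{P\trans{a}P'}{P\star Q\trans{1.a}P'\star Q}
    \qquad
    \frac{P\trans{a}P'}{Q\star P\trans{2.a}Q\star P'}
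    \\[1ex]
    \frac{P\trans{u^\varepsilon(x):\iota}P'\qquad
          Q\trans{u^{\neg\varepsilon}(y):\kappa}Q'}
         {P\mid Q\trans{(1.\iota,2.\kappa)}\new{x}(P'\mid Q'[x/y])}
  \end{gather*}
  \caption{Transitions, where $\star$ is either composition.}
  \label{table-rules}
\end{table}

\begin{definition}
  Positions are words over $\{1,2\}$, with empty word $()$.
  The transitions of table~\ref{table-rules} carry \emph{visible} labels
  $\alpha:\iota$ or \emph{internal} labels $(\iota,\kappa)$, and $i.a$ is the
  label $a$ with $i$ prepended to its positions.
  An \emph{interaction} $p$ of $P$ is the list of labels of a sequence of
  transitions from $P$ to a term $P/p$.
  It is a \emph{path} if all its labels are internal.

  Two labels are \emph{independent} if no position of either is an initial
  segment of a position of the other.
  \emph{Homotopy} is the equivalence generated by swaps of adjacent
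  independent labels.
  Its classes of interactions are the \emph{pre-traces}, and its classes of
  maximal paths are the \emph{runs}.
\end{definition}

\subsection{Pre-traces as sets of labels}

Fix a term $P$, with bound names distinct from each other and from the free
names.
We keep these names throughout an execution, which does not affect paths since
internal labels mention no name.

Each occurrence of an action in $P$ is identified with its position: going
down from the root, append $1$ when entering a continuation, the body of a
$\place$ or a left operand, $2$ when entering a right operand, and nothing at
a hiding.
The action at $\iota$ is written $u_\iota^{\varepsilon_\iota}(z_\iota)$, and
its visible label is written just $\iota$.
An action \emph{guards} everything in its continuation.
Thus $\iota$ guards $\kappa$ exactly when it is a proper initial segment of
$\kappa$, and $\iota$ guards all the actions with subject $z_\iota$.

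\begin{lemma}\label{lem-enabled}
  Let $p$ be an interaction of $P$ with set of labels $\rho$.
  Call an action \emph{fired} if it occurs in a label of $\rho$, and
  \emph{ready} if it is not fired but all its guards are.
  Then $s(P/p)$ is the product of the constants of $P$ whose guards are all
  fired, and the labels enabled in $P/p$ are exactly the following:
  \begin{itemize}
  \item[\textup{(V)}]
    $\iota$, where $\iota$ is ready and $u_\iota$ is either free in $P$ or
    equal to $z_\lambda$ for a visible label $\lambda\in\rho$;
  \item[\textup{(I)}]
    $(\iota,\kappa)$, where $\iota$ and $\kappa$ are ready, have opposite
    polarities, lie in the left and right operands of the same $\mid$, and
    either $u_\iota=u_\kappa$ or $\{u_\iota,u_\kappa\}=\{z_\lambda,z_\mu\}$
    for some $(\lambda,\mu)\in\rho$.
  \end{itemize}
\end{lemma}
\begin{proof}
  By induction on $p$, the rules show that $P/p$ is obtained from $P$ as
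  follows: replace each fired action with $\place$, and for each
  $(\lambda,\mu)\in\rho$, rename $z_\mu$ to $z_\lambda$ and hide this name at
  the composition where $\lambda$ and $\mu$ meet.
  An action fires at most once, so these renamings involve disjoint pairs of
  names.
  This description gives the state.

  A derivation can descend through every construct except an action, so the
  actions it can reach are the ready ones.
  A visible transition only requires in addition that the subject is not
  hidden, which is~(V).
  An internal transition requires two actions of opposite polarities that meet
  at a $\mid$ and whose subjects are now equal, which is~(I).
  A hiding of this common subject is no obstacle, since it encloses both
  actions and hence the composition where they meet.
\end{proof}

In particular $P/p$ depends only on $\rho$, and we write it $P/\rho$.
For $a,b\in\rho$, write $a\lhd b$ if an action of $a$ guards an action of $b$,
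and let $\le_\rho$ be the reflexive transitive closure of $\lhd$.

\begin{proposition}\label{prop-homotopy}
  The relation $\le_\rho$ is a partial order.
  Its linear extensions are exactly the interactions of $P$ with set of labels
  $\rho$, and they form one homotopy class.
\end{proposition}
\begin{proof}
  An action fires at most once and after its guards.
  So every interaction with labels $\rho$ is a linear extension of $\le_\rho$,
  which is therefore an order.
  Conversely, let $q$ be a linear extension and let $b\in\rho$.
  In $q$ as in $p$, the label $b$ comes after all the $a\in\rho$ with
  $a\lhd b$, and after no label that shares an action with $b$.
  Conditions (V) and (I) for $b$ depend on no other label, because a binding
  action guards the uses of its name.
  So each label of $q$ is enabled in its turn, as it was in $p$.

  Distinct labels of $\rho$ are independent exactly when they are unrelated by
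  $\lhd$, so homotopy preserves linear extensions.
  Moreover $p$ is homotopic to any linear extension $q$: the first label of
  $q$ is incomparable with those that precede it in $p$, so we can swap it to
  the front and continue with the remaining labels.
\end{proof}

From now on, a pre-trace is identified with its set of labels.
A term has finitely many pre-traces.

\section{Quantitative testing}
\label{sec-testing}

\subsection{Outcomes and traces}

The next two definitions are again from~\cite{bef09}.

\begin{definition}
  The \emph{outcome} $\outcome{P}$ is the sum of $s(P/\rho)$ over the runs
  $\rho$ of $P$.
  We write $P\simeq Q$ when $\outcome{P\mid R}=\outcome{Q\mid R}$ for every
  term $R$.
\end{definition}

\begin{definition}
  A \emph{trace} $T$ consists of a finite partially ordered set $|T|$ of
  events, a polarity $\pol(a)$ and a subject $\sub(a)\in\Names\uplus|T|$ for
  each event $a$, and a finite set $N_T$ of pairs $(\varepsilon,x)$ with
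  $\varepsilon$ a polarity and $x\in\Names\uplus|T|$.
  It is required that $\sub(a)<a$ whenever $\sub(a)$ is an event.

  For traces $T$ and $U$, let $\Sync(T,U)$ be the set of bijections
  $\sigma:|T|\to|U|$, extended by the identity on $\Names$, such that
  \begin{itemize}
  \item[(S1)] $\pol(\sigma a)=\neg\pol(a)$ and $\sub(\sigma a)=\sigma(\sub(a))$
    for all $a\in|T|$;
  \item[(S2)] $\sigma$ maps some linear extension of $|T|$ to a linear
    extension of $|U|$;
  \item[(S3)] there is no $(\varepsilon,x)\in N_T$ with
    $(\neg\varepsilon,\sigma x)\in N_U$.
  \end{itemize}
\end{definition}

Consider the free $\K$-module on traces up to renaming of events.
It carries a bilinear form $\outcome{-,-}$, where $\outcome{T,U}$ is the sum
in $\K$ of one copy of $1$ for each element of $\Sync(T,U)$.
We interpret terms in this module.

\subsection{Stable pre-traces}

For an action $\iota$ of $P$, put $\sub(\iota)=u_\iota$ if $u_\iota$ is free
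in $P$, and $\sub(\iota)=\lambda$ if $u_\iota=z_\lambda$.

\begin{definition}
  A pre-trace $\rho$ of $P$ is \emph{stable} if no internal label is enabled
  in $P/\rho$.
  Its trace $\rho^*$ has as events the visible labels $\iota\in\rho$, ordered
  by $\le_\rho$, with polarities $\varepsilon_\iota$ and subjects
  $\sub(\iota)$, and
  \[
    N_{\rho^*} = \{\,(\varepsilon_\iota,\sub(\iota)) :
      \iota \text{ is a visible label enabled in } P/\rho\,\}.
  \]
  Writing $\Stab(P)$ for the set of stable pre-traces of $P$, we define
  \[
    \sem{P} = \sum_{\rho\in\Stab(P)} s(P/\rho)\;\rho^* .
  \]
\end{definition}

Condition (V) ensures that $\rho^*$ is a trace.
As an example, $u.k\mid\bar u.l$ has five pre-traces, of which only the empty
one is unstable.
The internal transition contributes the empty trace, with weight $kl$.
Firing both actions visibly contributes two unordered events, with weight $kl$.
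Firing $u$ alone contributes one event with $\bar u$ pending, with weight $k$,
and symmetrically for $\bar u$.

\begin{proposition}\label{prop-cut}
  For all terms $P$ and $R$, $\outcome{P\mid R}=\outcome{\sem{P},\sem{R}}$.
\end{proposition}
\begin{proof}
  It suffices to give a bijection between the runs of $P\mid R$ and the
  triples
  \[
    (\rho,\theta,\sigma) \quad\text{with}\quad
    \rho\in\Stab(P),\quad \theta\in\Stab(R),\quad
    \sigma\in\Sync(\rho^*,\theta^*),
  \]
  such that each run ends in the state $s(P/\rho)\,s(R/\theta)$.

  An internal label of $P\mid R$ lies within $P$, lies within $R$, or is a
  \emph{crossing} label $(1.\iota,2.\kappa)$.
  Given a sequence $r$ of such labels, cut each crossing label into the
  visible labels $\iota$ of $P$ and $\kappa$ of $R$.
  This splits $r$ into a sequence $p$ of labels of $P$ and a sequence $q$ of
  labels of $R$.
  Let $\sigma$ match the $i$-th visible label of $p$ with the $i$-th visible
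  label of $q$.

  Suppose that $r$ is a path and that $p$ and $q$ are interactions, and apply
  lemma~\ref{lem-enabled} to all three.
  An action is ready after $r$ exactly when it is ready in its own component.
  Condition (I) for $P\mid R$ matches two distinct subjects of the same
  component only through a label within that component.
  It matches a subject of $P$ with a subject of $R$ exactly when they are the
  same free name, or are $z_\lambda$ and $z_{\sigma\lambda}$ for a visible
  label $\lambda$ of $p$.
  Therefore:
  \begin{itemize}
  \item[(a)] a label within $P$ (resp.\ $R$) is enabled after $r$ if and only
    if it is enabled after $p$ (resp.\ $q$);
  \item[(b)] a crossing label $(1.\iota,2.\kappa)$ is enabled after $r$ if and
    only if $\iota$ is enabled after $p$, $\kappa$ is enabled after $q$,
    $\varepsilon_\kappa=\neg\varepsilon_\iota$ and
    $\sub(\kappa)=\sigma(\sub(\iota))$.
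  \end{itemize}
  By induction on its length, an arbitrary sequence $r$ is thus a path if and
  only if $p$ and $q$ are interactions and $\sigma$ satisfies~(S1).

  In that case, let $\rho$ and $\theta$ be the pre-traces of $p$ and $q$.
  The order of the crossing labels in $r$ witnesses~(S2).
  By (a) and (b), $r$ is maximal if and only if $\rho$ and $\theta$ are stable
  and (S3) holds.
  The set of labels of $r$ and the triple $(\rho,\theta,\sigma)$ determine
  each other, so by proposition~\ref{prop-homotopy} we have an injection from
  runs to triples.
  The state after $r$ is $s(P/\rho)\,s(R/\theta)$ by lemma~\ref{lem-enabled}.

  For surjectivity, take a triple and a linear extension $a_1\dots a_n$ of
  $|\rho^*|$ as in~(S2).
  List the labels $b\le_\rho a_1$, then the remaining labels $b\le_\rho a_2$,
  and so on, and finally the rest of $\rho$, each block in an order compatible
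  with $\le_\rho$.
  For $i\le n$, block $i$ ends with $a_i$ and has no other visible label.
  We get a linear extension of $\le_\rho$, hence an interaction
  $p=p_1a_1\dots p_na_np_{n+1}$ in which the $p_i$ consist of internal labels.
  Likewise $\theta$ has an interaction
  $q=q_1(\sigma a_1)\dots q_n(\sigma a_n)q_{n+1}$.
  The sequence
  \[
    (1.p_1)(2.q_1)(1.a_1,2.\sigma a_1)\cdots
    (1.p_n)(2.q_n)(1.a_n,2.\sigma a_n)(1.p_{n+1})(2.q_{n+1})
  \]
  is cut into $p$, $q$ and $\sigma$, so it is a maximal path with the given
  triple.
\end{proof}

\section{Decomposition into traces}
\label{sec-traces}

By proposition~\ref{prop-cut}, terms with the same interpretation are
equivalent.
It remains to check that the terms used in~\cite{bef09} to denote linear
combinations and traces have the expected interpretations.

\subsection{Linear combinations}

\begin{definition}
  Put $k\cdot P = k\mid P$ and
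  $P\oplus Q=\new{u}((u.P\mid u.Q)\mid\bar u.1)$, with $u$ fresh.
  The empty sum is the term $0$.
\end{definition}

\begin{proposition}\label{prop-linear}
  We have $\sem{0}=0$, $\sem{k\cdot P}=k\sem{P}$ and
  $\sem{P\oplus Q}=\sem{P}+\sem{Q}$.
\end{proposition}
\begin{proof}
  A constant has no transition and contributes its value as a factor of the
  state, which gives the first two equations.
  In $P\oplus Q$, the labels initially enabled are the two internal ones on
  $u$, which exclude each other, so a stable pre-trace contains exactly one of
  them.
  If it contains the one that releases $P$, then $u.Q$ can never fire and has
  state $1$, and the other labels form an arbitrary stable pre-trace of $P$,
  with shifted positions.
  The added label is internal and least in the order, so the state and the
  trace are unchanged.
  These pre-traces thus contribute $\sem{P}$, and the others contribute
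  $\sem{Q}$.
\end{proof}

By propositions \ref{prop-cut} and~\ref{prop-linear}, the map
$P\mapsto\outcome{P\mid-}$ identifies the classes of $\simeq$, equipped with
$\oplus$ and $\cdot$, with a submodule of the $\K$-valued functions on terms.
Linear combinations of terms therefore have their usual meaning.

\subsection{Implementation of traces}

\begin{definition}
  An \emph{inaction} is a term $\alpha.0$.
  The \emph{linear action} with head $\alpha$ is
  \[
    \hat\alpha.P = \new{w}\bigl(\alpha.(P\mid w.1)\mid(w.0\mid\bar w.1)\bigr),
    \qquad w\text{ fresh}.
  \]
  Given a trace $T$, take fresh names $x_{ab},y_{ab},z_a$ for $a,b\in|T|$.
  Let $\act(a)$ be the action of polarity $\pol(a)$ that binds $z_a$ and whose
  subject is $\sub(a)$ if this is a name, and $z_{\sub(a)}$ otherwise.
  Write $\prod$ for iterated $\parallel$, the empty product being $1$, and
  $(\hat x_{ba})_{b<a}$ for a sequence of nested linear actions in any order.
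  The \emph{implementation} $\implem{T}$ is defined by
  \begin{align*}
    A_a &= (\hat x_{ba})_{b<a}\,.\,\widehat{\act(a)}\,.
      \Bigl(\prod_{a<c}\hat{\bar y}_{ac}.1
      \Bigm\| \prod_{\sub(c)=a}A_c
      \Bigm\| \prod_{(\varepsilon,a)\in N_T}z_a^\varepsilon.0\Bigr), \\
    \implem{T} &= \new{x_{ab}y_{ab}}_{a,b}
      \Bigl(\prod_{\sub(a)\in\Names}A_a
      \Bigm| \prod_{a<b}\hat y_{ab}.\hat{\bar x}_{ab}.1\Bigr)
      \Bigm\| \prod_{\substack{(\varepsilon,u)\in N_T\\ u\in\Names}}
        u^\varepsilon.0 .
  \end{align*}
\end{definition}

A linear action produces $0$ unless its head is fired.
For $a<b$, the event $a$ emits a signal on $y_{ab}$, which is forwarded on
$x_{ab}$ to the event $b$.

\begin{proposition}\label{prop-implem}
  For every trace $T$, $\sem{\implem{T}}=T$.
\end{proposition}
\begin{proof}
  Call \emph{auxiliary} the hidden names $x_{ab}$, $y_{ab}$ and $w$.
  In each subterm $Q\mid Q'$ of $\implem{T}$, all the subjects in $Q'$ are
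  auxiliary.
  By (V) and (I), actions on auxiliary names can therefore fire only
  internally, and the others only visibly.
  So the possible labels are:
  \begin{itemize}
  \item the visible labels of the $\act(a)$ and of the inactions coming from
    $N_T$;
  \item for each $a<b$, one label $X_{ab}$ on $x_{ab}$ and one label $Y_{ab}$
    on $y_{ab}$;
  \item for each linear action, its \emph{confirmation}, which pairs
    $\bar w.1$ with $w.1$, and its \emph{abort}, which pairs $\bar w.1$ with
    $w.0$.
  \end{itemize}
  Let $\rho_T$ be the set of all these labels except the inactions and aborts.

  Let $\rho$ be a stable pre-trace with non-zero state.
  Inactions and aborts expose a constant $0$, so $\rho\subseteq\rho_T$.
  Suppose that some linear action is unconfirmed in $\rho$, and choose an
  outermost one.
  The guards of its $w.0$ and $\bar w.1$ are the heads of the enclosing linear
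  actions, which are fired since those are confirmed.
  Its abort is thus enabled, contradicting stability.
  Hence all linear actions are confirmed, all heads are fired, and
  $\rho=\rho_T$.

  It remains to show that $\rho_T$ is a stable pre-trace with state $1$ and
  trace $T$.
  Go through the events $a$ along any linear extension of $|T|$.
  At the turn of $a$, perform the $X_{ba}$ in the order in which they are
  nested in $A_a$, then $\act(a)$, then the $Y_{ac}$ for $c>a$.
  These labels are enabled: each $\bar x_{ba}$ was released by $Y_{ba}$ at the
  turn of $b$, and if $\sub(a)$ is an event, then its turn has already
  released $A_a$ and revealed the subject of $\act(a)$.
  Finish with all the confirmations.
  This is an interaction with set of labels $\rho_T$.
  The only actions left are the $w.0$, which have no partner, and the
  inactions coming from $N_T$, whose visible labels are enabled.
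  So $\rho_T$ is stable, its state is $1$, and $a\mapsto\act(a)$ identifies
  $T$ with $\rho_T^*$, except possibly for the order.

  If $a<b$, then $\act(a)\lhd Y_{ab}\lhd X_{ab}\lhd\act(b)$.
  If $a\not\le b$, some linear extension of $|T|$ puts $b$ before $a$, and the
  corresponding interaction shows that $\act(a)\not\le_{\rho_T}\act(b)$.
  Thus the orders agree too.
\end{proof}

\begin{theorem}\label{thm-main}
  Over any commutative semiring, each term $P$ is equivalent to a finite
  linear combination of traces, namely
  \[
    P \;\simeq\; \bigoplus_{\rho\in\Stab(P)} s(P/\rho)\cdot\implem{\rho^*} .
  \]
\end{theorem}
\begin{proof}
  By propositions \ref{prop-linear} and~\ref{prop-implem}, the right-hand side
  has interpretation $\sum_\rho s(P/\rho)\,\rho^*=\sem{P}$.
  By proposition~\ref{prop-cut}, both sides give the same outcome against
  every term $R$.
\end{proof}

\end{document}
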